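\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,times}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\capac}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{majortheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{formula}{Formula}
\numberwithin{equation}{section}

\begin{document}

\title[Lipschitz moments of equilibrium measures]
{Lipschitz moments of equilibrium measures, and products of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{capacity, Riesz potential, convex order, univalent function, polynomials}

\subjclass[2020]{Primary 31A15. Secondary 31B15, 30C10, 30C55.}

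\begin{abstract}
Among connected compact metric spaces of given logarithmic or Riesz capacity, a segment maximizes every centered convex moment of every $1$-Lipschitz function with respect to equilibrium measure. For the real part on a plane continuum, with logarithmic capacity, this is a theorem of Baernstein, Laugesen and Pritsker. We also extend their lower bound to Riesz capacities, and prove a conjecture of Clark and Laugesen on moments in $\R^n$.

A quantitative form of the method proves the conjecture of Pritsker and Ruscheweyh on products of polynomials. The other three conjectures in the paper of Baernstein, Laugesen and Pritsker, one of them due to Pommerenke, are shown to be false.
\end{abstract}

\maketitle

\section{\bf Introduction}
\label{intro}

Let $K\subset\C$ be compact, with logarithmic capacity $1$ and equilibrium measure $\mu_K$, and suppose the \emph{conformal centroid} $\int z\,d\mu_K$ is $0$. The basic example is
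\[
L=[-2,2].
\]
Baernstein, Laugesen and Pritsker \cite[Theorems 1 and 2]{BLP} proved that, for convex $\phi$, the moment $\int\phi(\Real z)\,d\mu_K$ is at least the corresponding moment of $L$ if $K\subset\R$, and at most that moment if $K$ is connected. We shall show that the upper bound needs neither the plane, nor the logarithmic kernel, nor linearity of the observed function $\Real z$.

To state the results, put
\[
k_p(r)=\frac{r^{-p}-1}{p}\quad(p\neq0),\qquad k_0(r)=\log\frac1r .
\]
Distances in any metric space will be written $|z-w|$. For a compact metric space $K$, let $V(K)$ be the minimum of $\iint k_p(|z-w|)\,d\mu(z)\,d\mu(w)$ over Borel probability measures on $K$. When $V(K)$ is finite, any minimizer is called an \emph{equilibrium measure} and denoted $\mu_K$, and the \emph{$p$-capacity} is defined by $k_p(\capac_pK)=V(K)$. This is the usual Riesz capacity, and for $p=0$ it is the logarithmic capacity $\capac K$. The measure $\mu_L$ has density proportional to $(4-x^2)^{(p-1)/2}$ when $-1<p<1$.

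Our two main results follow.

\begin{majortheorem}\label{lower}
{\rm(a)} Let $-1<p<1$. Suppose $K\subset\R$ is compact, $\capac_pK=\capac_pL$ and $\int x\,d\mu_K=0$. Then every convex $\phi:\R\to\R$ satisfies
\[
\int\phi\,d\mu_K\geq\int\phi\,d\mu_L .
\]
The inequality is strict if $\mu_K\ne\mu_L$ and $\phi$ is not affine on $L$.

{\rm(b)} Let $n\geq1$ and $n-2<p<n$. Suppose the compact set $K\subset\R^n$ has the same $p$-capacity as a closed ball $B$ centered at the origin. Then
\[
\int|x|^q\,d\mu_K\geq\int|x|^q\,d\mu_B,\qquad q>\max\{0,-p\}.
\]
The inequality is strict if $\mu_K\neq\mu_B$.
\end{majortheorem}

\begin{majortheorem}\label{upper}
Let $-1<p<1$, and let $K$ be a compact connected metric space with $\capac_pK=\capac_pL$. Suppose $f:K\to\R$ is $1$-Lipschitz and $\int f\,d\mu_K=0$. Then every convex $\phi:\R\to\R$ satisfies
\[
\int\phi(f)\,d\mu_K\leq\int\phi\,d\mu_L .
\]
If $\phi$ is not affine on $L$, equality holds only when $f$ is an isometry of $K$ onto $L$.
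\end{majortheorem}

The theorems of \cite{BLP} are the case $p=0$ of Theorem~\ref{lower}(a), and the case $p=0$, $K\subset\C$, $f=\Real z$ of Theorem~\ref{upper}. Theorem~\ref{upper} is a sharp concentration inequality. For instance, on a continuum of logarithmic capacity $1$ in any dimension, each $1$-Lipschitz function has variance at most $2$ and mean absolute deviation at most $4/\pi$. The nearest earlier result for a nonlinear $f$ that we know is Laugesen's bound \cite[Corollary~6]{L} for convex functions of $\log|z|$ on plane continua through the origin.

Theorem~\ref{lower}(b) proves Conjecture~1.4 of Clark and Laugesen \cite{CL}. They established the inequality for $p=n-1$ with $0<q\leq2$, and also in the endpoint case $p=n-2$.

The arguments in \cite{BLP} and \cite{CL} adapt Baernstein's $*$-function method \cite{Ba}, and rely on harmonicity of the potential. We instead write the moment function as a superposition of equilibrium potentials of dilated balls. Superpositions of this kind are familiar in the theory of external fields, from the Ullman distribution \cite{ST} and the formula of Buyarov and Rakhmanov \cite{BR}. For Theorem~\ref{upper} we add the classical observation that contractions increase energy.

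The paper \cite{BLP} ends with four conjectures, all of which we settle. For a plane continuum $K$ with more than one point, let $M_K$ be the least $M$ such that
\[
\|P_1\|_K\cdots\|P_j\|_K\leq M^{\deg P}\|P\|_K
\]
for every factorization $P=P_1\cdots P_j$ of a polynomial, the norms being sup norms. Pritsker and Ruscheweyh \cite{PR} conjectured that $M_K\leq M_L$; this is \cite[Conjecture~4]{BLP}. They proved it when $K$ lies in a disk having the same diameter as $K$. They also obtained $M_K<2+4.02/\pi=3.2796\ldots$ when $K$ contains its conformal centroid.

\begin{majortheorem}\label{products}
Every plane continuum $K$ with more than one point satisfies
\[
M_K\leq M_L=3.20991\ldots,
\]
with equality only for segments.
\end{majortheorem}

It was proposed in \cite{BLP} to reach this bound through an inequality for moments of $|z|$. That inequality fails.

\begin{majortheorem}\label{counter}
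There is a plane continuum $K$ of logarithmic capacity $1$, containing the origin and having its conformal centroid there, for which
\[
\int|z|\,d\mu_K>\frac4\pi=\int|z|\,d\mu_L .
\]
\end{majortheorem}

This disproves Conjectures 1 and 2 of \cite{BLP}, and Pommerenke's conjecture on integral means, recorded there as Conjecture~3.

Theorems~\ref{lower} and \ref{upper} are proved in \S\ref{lowerproof} and \S\ref{upperproof}, from a formula given in \S\ref{prelims}. Theorem~\ref{products} occupies \S\ref{productsproof}, and the example for Theorem~\ref{counter} is built in \S\ref{modulus}.

\section{\bf Potential theoretic preliminaries}
\label{prelims}

Our references are \cite{La} and \cite{Ran}. Fix $p$ and write $k=k_p$. For compactly supported probability measures, set
\[
U^\mu(z)=\int k(|z-w|)\,d\mu(w),\qquad I(\mu,\sigma)=\int U^\mu\,d\sigma,\qquad I(\mu)=I(\mu,\mu).
\]
The kernel is strictly decreasing, and bounded below on bounded sets, so $I$ is symmetric. It scales according to
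\begin{equation}\label{scale}
k(\lambda r)=\lambda^{-p}k(r)+k(\lambda).
\end{equation}

In any compact metric space with $V(K)<\infty$, we have
\begin{equation}\label{variational}
I(\mu_K,\sigma)\geq V(K)\quad\text{for all probability measures $\sigma$ on $K$ with $I(\sigma)<\infty$.}
\end{equation}
Indeed, either the left side is infinite, or we may differentiate $I((1-s)\mu_K+s\sigma)$ at $s=0$. Taking for $\sigma$ the normalized restrictions of $\mu_K$ shows that $U^{\mu_K}=V(K)$ holds $\mu_K$-almost everywhere. By lower semicontinuity, $U^{\mu_K}\leq V(K)$ on $\supp\mu_K$.

Now let $K\subset\R^n$ and $n-2<p<n$. Then $\mu_K$ is unique (see \cite{La}, and \cite{Bj} for $p<0$), and
\begin{equation}\label{frostman}
U^{\mu_K}\leq V(K)\quad\text{throughout $\R^n$.}
\end{equation}
For $n\geq2$ this follows from the maximum principle \cite[Theorem~1.10]{La}. For $n=1$, the potential is continuous on the closure of each complementary interval of the support, by monotone convergence. It is convex on the bounded intervals, since $k$ is convex, and it decreases away from the support on the unbounded ones.

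For a closed ball $B\subset\R^n$ of positive radius, it is classical \cite{PS} (see also \cite[Chapter~II]{La}) that $U^{\mu_B}$ is continuous and equals $V(B)$ on $B$. Hence
\[
g_B=V(B)-U^{\mu_B}
\]
vanishes on $B$. It is positive outside $B$, because moving a point to its nearest point in $B$ brings it closer to all of $B$.

Fix a point $t$ interior to $B$ and a number $q>\max\{0,-p\}$. For $\lambda>0$ let $B_\lambda=t+\lambda(B-t)$, and let $\omega_\lambda$ be the equilibrium measure of $B_\lambda$. By \eqref{scale},
\begin{equation}\label{glambda}
g_\lambda(x):=g_B\Big(t+\frac{x-t}\lambda\Big)=\lambda^p\big(V(B_\lambda)-U^{\omega_\lambda}(x)\big).
\end{equation}
Define
\[
\Psi(x)=\int_0^\infty g_\lambda(x)\,\lambda^{q-1}\,d\lambda,\qquad
\Theta(x)=\int_1^\infty g_\lambda(x)\,\lambda^{q-1}\,d\lambda .
\]
Locally uniformly in $x$, the function $g_\lambda(x)$ vanishes for large $\lambda$ and is $O(\lambda^{\min\{p,0\}}\log\frac1\lambda)$ as $\lambda\to0$. So $\Psi$ and $\Theta$ are locally bounded. A change of variable shows that $\Psi$ is homogeneous of degree $q$ in $x-t$, and clearly $\Psi(x)>0$ for $x\neq t$. Further, $\Theta=0$ on $B$ and $\Theta>0$ off $B$.

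\begin{formula}
Let $\nu$ and $\tau$ be compactly supported probability measures in $\R^n$, with $\supp\nu\subset B$. Then
\[
\int\Psi\,d\tau-\int\Psi\,d\nu=\int\Theta\,d\tau+\int_0^1\big[I(\nu,\omega_\lambda)-I(\tau,\omega_\lambda)\big]\lambda^{p+q-1}\,d\lambda .
\]
\end{formula}

\begin{proof}
By \eqref{glambda}, $\int g_\lambda\,d\tau-\int g_\lambda\,d\nu=\lambda^p[I(\nu,\omega_\lambda)-I(\tau,\omega_\lambda)]$. Multiply by $\lambda^{q-1}$ and integrate over $0<\lambda<1$. The left side becomes $\int(\Psi-\Theta)\,d(\tau-\nu)$, and $\int\Theta\,d\nu=0$.
\end{proof}

On the line, the Formula turns an inequality between potentials into an inequality between convex moments.

\begin{lemma}\label{compare}
Let $-1<p<1$ and let $J\subset\R$ be a compact interval. Let $\nu$ and $\tau$ be compactly supported probability measures on $\R$ with mean zero, and $\supp\nu\subset J$. Assume
\begin{equation}\label{hyp}
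I(\nu,\omega)\geq I(\tau,\omega)
\end{equation}
whenever $\omega$ is the equilibrium measure of a nondegenerate closed subinterval of $J$. Then $\int\phi\,d\nu\leq\int\phi\,d\tau$ for all convex $\phi$.

Suppose also that $J=L$ or $\tau=\mu_L$. If equality holds for some convex $\phi$ not affine on $L$, then $\supp\tau\subset J$.
\end{lemma}

\begin{proof}
Put $D(t)=\int(x-t)^+\,d(\tau-\nu)(x)$. Since the masses and means agree,
\[
\int\phi\,d\tau-\int\phi\,d\nu=\int D(t)\,d\phi'(t).
\]
We show $D\geq0$. If $t$ is not interior to $J$, then $(x-t)^+$ is affine on $J$, and Jensen's inequality gives
\begin{equation}\label{outside}
D(t)=\int(x-t)^+\,d\tau-(-t)^+\geq0 .
\end{equation}
If $t$ is interior to $J$, use the Formula with $B=J$ and $q=1$. By homogeneity,
\[
\Psi(x)=A_+(x-t)^++A_-(t-x)^+=(A_++A_-)(x-t)^+-A_-(x-t)
\]
for some $A_\pm>0$. As $B_\lambda\subset J$ for $\lambda<1$, hypothesis \eqref{hyp} yields
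\begin{equation}\label{inside}
(A_++A_-)D(t)\geq\int\Theta\,d\tau\geq0 .
\end{equation}

In the equality case, $d\phi'$ charges $(-2,2)$, and so $D(t)=0$ for some $t\in(-2,2)$. This $t$ is interior to $J$: that is obvious if $J=L$, while if $\tau=\mu_L$ then \eqref{outside} is strict for $|t|<2$. Now \eqref{inside} forces $\supp\tau\subset J$.
\end{proof}

\begin{lemma}\label{lift}
Let $K$ be a compact metric space and $f:K\to\R$ be $1$-Lipschitz. Each probability measure $\omega$ on $f(K)$ is the image $f_*\widetilde\omega$ of a probability measure $\widetilde\omega$ on $K$. Any such lift satisfies $I(\widetilde\omega)\leq I(\omega)$, and $I(\mu,\widetilde\omega)\leq I(f_*\mu,\omega)$ for all probability measures $\mu$ on $K$.
\end{lemma}

\begin{proof}
Approximate $\omega$ by finitely supported measures on $f(K)$, lift those, and pass to a weak* limit. The inequalities follow from $k(|z-w|)\leq k(|f(z)-f(w)|)$.
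\end{proof}

\section{\bf Proof of Theorem~\ref{lower}}
\label{lowerproof}

(a) For every probability measure $\omega$ on $L$, inequality \eqref{frostman} gives
\[
I(\mu_L,\omega)=V(L)=V(K)\geq I(\mu_K,\omega).
\]
So Lemma~\ref{compare} applies with $J=L$, $\nu=\mu_L$ and $\tau=\mu_K$, and proves the inequality. If equality holds and $\phi$ is not affine on $L$, then $\mu_K$ is supported in $L$. Its energy is $V(L)$, and so $\mu_K=\mu_L$ by uniqueness.

(b) Take $t=0$ in the Formula. Rotational symmetry and homogeneity show that $\Psi(x)=A|x|^q$ with $A>0$. As in part (a), $I(\mu_B,\omega_\lambda)\geq I(\mu_K,\omega_\lambda)$ for $\lambda<1$. Therefore
\[
A\Big(\int|x|^q\,d\mu_K-\int|x|^q\,d\mu_B\Big)\geq\int\Theta\,d\mu_K\geq0 .
\]
Equality requires $\supp\mu_K\subset B$, and then $\mu_K=\mu_B$ by uniqueness. \qed

\section{\bf Proof of Theorem~\ref{upper}}
\label{upperproof}

Write $V=V(K)=V(L)$. Because $K$ is connected, $J=f(K)$ is an interval. The measure $\nu=f_*\mu_K$ is supported in $J$ and has mean zero. Let $\omega$ be the equilibrium measure of a nondegenerate closed subinterval of $J$, and let $\widetilde\omega$ be a lift. Then $\widetilde\omega$ has finite energy. Lemma~\ref{lift}, \eqref{variational} and \eqref{frostman} give, in turn,
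\[
I(\nu,\omega)\geq I(\mu_K,\widetilde\omega)\geq V\geq I(\mu_L,\omega).
\]
Lemma~\ref{compare} with $\tau=\mu_L$ now proves the inequality.

Suppose equality holds and $\phi$ is not affine on $L$. Then $L\subset J$ by the same lemma, so $\mu_L$ has a lift $\sigma$ to $K$. Since
\[
V\leq I(\sigma)\leq I(\mu_L)=V,
\]
the measure $\sigma$ is an equilibrium measure of $K$, and $|z-w|=|f(z)-f(w)|$ for $\sigma\times\sigma$-almost every pair. By continuity, $f$ maps $K_0=\supp\sigma$ isometrically onto $L$. It remains to prove that $K_0=K$.

For $w\in K\setminus K_0$ we have
\[
U^\sigma(w)\leq U^{\mu_L}(f(w))\leq V .
\]
The second inequality is strict if $f(w)\notin L$. The first is strict if $f(w)\in L$, because then $|z-w|>|f(z)-f(w)|$ for all $z$ near the point of $K_0$ at which $f$ equals $f(w)$. Thus $U^\sigma<V$ on $K\setminus K_0$.

If $K\neq K_0$, the $1$-Lipschitz function $\dist(\cdot,K_0)$ maps $K$ onto an interval $[0,a]$ with $a>0$. Lift the equilibrium measure of $[a/2,a]$ through this function. The result is a probability measure $\sigma'$ of finite energy, carried by $K\setminus K_0$. Then $I(\sigma,\sigma')<V$, contrary to \eqref{variational}. \qed

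\section{\bf Products of polynomials}
\label{productsproof}

From now on $p=0$ and $K$ is a plane continuum. Pritsker \cite{Pr} proved that
\[
M_K=\frac{\exp\int\log d_K\,d\mu_K}{\capac K},\qquad d_K(z)=\max_{w\in K}|z-w| .
\]
Writing $G$ for Catalan's constant, we have in particular
\[
\log M_L=\int\log(2+|x|)\,d\mu_L=\frac{4G}\pi,\qquad M_L^2=10.3035\ldots.
\]

The constant $M_K$ is invariant under similarities. So assume that $\capac K=1$ and that the conformal centroid is $0$. After a rotation, the conformal map of $\{|\zeta|>1\}$ onto the unbounded component of $\C\setminus K$ has the form
\[
F(\zeta)=\zeta+\frac b\zeta+\sum_{n\geq2}\frac{b_n}{\zeta^n},\qquad b\geq0 .
\]
Its boundary values carry $d\theta/2\pi$ to $\mu_K$. Write $z=x+iy$ and $\av u=\int u\,d\mu_K$. Let $J=[c_1,c_2]$ be the projection of $K$ on the real axis, and set
\[
h=\frac{c_2-c_1}2,\qquad m=\av{|x|},\qquad X=\av{x^2},\qquad Y=\av{y^2}.
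\]

Pritsker and Ruscheweyh estimated $d_K$ by enclosing $K$ in the disk of radius $2$. We use an ellipse and a strip instead. This leaves an error of order $y^2$, which will be absorbed by a quantitative version of Theorem~\ref{upper}.

\subsection{Consequences of the area theorem}

The area theorem \cite[Theorem~1.3]{Po} says that
\begin{equation}\label{area}
\sum_{n\geq2}n|b_n|^2\leq1-b^2 .
\end{equation}
Hence $b\leq1$, with equality only for $K=L$. The next lemma uses standard methods; the argument for (b) goes back to Prawitz.

\begin{lemma}\label{coeff}
With the above normalization:

{\rm(a)} $|w|^2+3b(\Imag w)^2\leq4$ for all $w\in K$. In particular, $J\subset L$.

{\rm(b)} $4h^2\leq(\diam K)^2\leq8(1+b)$.

{\rm(c)} $X\leq\frac14(1+b)(3+b)$ and $Y\leq\frac14(1-b)(3-b)$.

{\rm(d)} $\av{y^2(1-\frac3{16}x^2)}\leq\frac1{64}(1-b)(45-19b)$.
\end{lemma}

\begin{proof}
(a) The odd function
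\[
\sqrt{F(\zeta^2)-w}=\zeta-\frac w2\,\zeta^{-1}+\frac{4b-w^2}8\,\zeta^{-3}+\cdots
\]
is univalent, so the area theorem gives $|w|^2+\frac3{16}|4b-w^2|^2\leq4$. Now use $|4b-w^2|^2=(|w|^2-4b)^2+16b(\Imag w)^2$.

(b) For $w,w'\in K$, expand
\[
\sqrt{(F-w)(F-w')}=\zeta+\sum_{n\geq0}\gamma_n\zeta^{-n},\qquad\gamma_1=b-\frac{(w-w')^2}8 .
\]
The function $u(z)=|z-w||z-w'|$ is subharmonic in $\C$, so its outward flux across the curve $F(\{|\zeta|=r\})$ is nonnegative for $r>1$. By conformal invariance, this flux equals
\[
r\frac d{dr}\int_0^{2\pi}u(F(re^{i\theta}))\,d\theta=4\pi\Big(r^2-\sum_{n\geq1}n|\gamma_n|^2r^{-2n}\Big).
\]
Letting $r\to1$ gives $|\gamma_1|\leq1$, whence $|w-w'|^2\leq8(1+b)$.

(c) Let $S=\sum_{n\geq2}|b_n|^2$. By Parseval's identity, $2X=(1+b)^2+S$ and $2Y=(1-b)^2+S$. By \eqref{area}, $S\leq(1-b^2)/2$.

(d) Since $F^2=\zeta^2+2b+2b_2\zeta^{-1}+\cdots$, the Fourier coefficients of $\Imag F^2$ at frequencies $\pm1$ have modulus $|b_2|$. Thus $\av{(2xy)^2}\geq2|b_2|^2$, and the left side of (d) is at most
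\[
\frac{(1-b)^2}2+\frac{13}{32}|b_2|^2+\frac12\sum_{n\geq3}|b_n|^2
\leq\frac{(1-b)^2}2+\frac{13}{64}\sum_{n\geq2}n|b_n|^2 .
\]
Apply \eqref{area} once more.
\end{proof}

\subsection{A quantitative moment inequality}

The function $\log(2+|x|)$ is not convex. It is, however, the potential of a positive measure on $L$, up to sign and a constant, and this will serve in place of convexity.

\begin{lemma}\label{quant}
If $[-1,1]\subset J$, then
\[
\av{\log(2+|x|)}\leq\log M_L-\frac{0.55}8\,(2-X)+0.13\log\frac2h .
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the projection of $\mu_K$ on $\R$, and let $W=U^\nu$. The potential $U^{\mu_K}$ vanishes at every point of $K$, since $K$ is a nondegenerate continuum. Given $t\in J$, choose $w\in K$ with $\Real w=t$. Projection shortens distances, and so
\[
W(t)\geq U^{\mu_K}(w)=0,\qquad t\in J .
\]
The function $g_J=\log(2/h)-U^{\mu_J}$ is the Green function of $\overline\C\setminus J$. The sum $W+g_J$ is lower semicontinuous, harmonic in $\overline\C\setminus J$, and nonnegative on $J$. By the minimum principle, $W\geq-g_J$ everywhere. Because $U^{\mu_L}=0$ on $J$, we have $\int W\,d\mu_L=0$ and $\int g_J\,d\mu_L=\log(2/h)$. Hence
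\begin{equation}\label{Wplus}
\int W^+\,d\mu_L=\int W^-\,d\mu_L\leq\log\frac2h .
\end{equation}

Next we express two moments in terms of $W$. For $t\in L$ put $v=1-t^2/4$. The expansion
\[
-\log|2\cos\theta-2\cos\varphi|=2\sum_{n\geq1}\frac{\cos n\theta\cos n\varphi}n
\]
shows that $-\int v\log|x-t|\,d\mu_L(t)=(2-x^2)/8$ for $x\in L$. Therefore
\begin{equation}\label{second}
\int Wv\,d\mu_L=\frac{2-X}8 .
\end{equation}
For $x\in L$ and real $s\neq0$, the Poisson formulas for a half plane and for $\overline\C\setminus L$ give
\begin{align*}
\log(2+|x|)&=\int_\R\log|x-is|\,\frac{2\,ds}{\pi(4+s^2)},\\
\log|x-is|&=g_L(is)+\int\log|x-t|\,\frac{|s|\sqrt{s^2+4}}{s^2+t^2}\,d\mu_L(t).
\end{align*}
Combining them, we obtain
\[
\log(2+|x|)=\log M_L+\int\log|x-t|\,\rho(v)\,d\mu_L(t),
\]
where the constant is identified by integrating against $d\mu_L(x)$, and
\[
\rho(v)=\frac4\pi\int_0^\infty\frac{s\,ds}{\sqrt{s^2+4}\,(s^2+t^2)}
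=\frac2\pi\,\frac{\artanh\sqrt v}{\sqrt v}=\frac2\pi\sum_{j\geq0}\frac{v^j}{2j+1}.
\]
Set $\chi(v)=\rho(v)-2/\pi-0.55\,v$. Integration against $\nu$, together with \eqref{second} and $\int W\,d\mu_L=0$, yields
\begin{equation}\label{identity}
\av{\log(2+|x|)}=\log M_L-\frac{0.55}8\,(2-X)-\int W\chi\,d\mu_L .
\end{equation}

The power series shows that $\rho$ is convex. Also
\[
\rho\Big(\frac9{16}\Big)=\frac{4\log7}{3\pi}=0.8258\ldots,\qquad
\rho'\Big(\frac9{16}\Big)=\frac89\Big(\frac{32}{7\pi}-\frac{4\log7}{3\pi}\Big)=0.5593\ldots.
\]
The tangent line at $9/16$ gives $\rho(v)\geq0.51+0.55\,v$, and so $\chi\geq-0.13$ on $[0,1)$. Further, $\chi(0)=0$, and $\chi(3/4)<0$ because $\rho(3/4)=0.968\ldots$. Thus $\chi\leq0$ on $[0,3/4]$ by convexity.

At a point $t\in L$ where $W(t)<0$ we have $|t|>1$, hence $v<3/4$ and $W\chi\geq0$. Consequently $W\chi\geq-0.13\,W^+$ almost everywhere on $L$. The lemma follows from \eqref{Wplus} and \eqref{identity}.
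\end{proof}

\subsection{Proof of Theorem~\ref{products}}

If $b\leq1/4$, then $M_K\leq\diam K\leq\sqrt{10}<M_L$ by Lemma~\ref{coeff}(b). So assume $b>1/4$, and put
\[
\Lambda=1+\frac1{3b},\qquad
\delta(x)=\begin{cases}2+c_1,&x\geq0,\\2-c_2,&x<0.\end{cases}
\]
Then $\delta\geq0$. Since $\av{x^+}=\av{x^-}=m/2$, we have
\begin{equation}\label{delta}
\av{\delta(x)|x|}=(2-h)m .
\end{equation}
For $w\in K$,
\[
-x\Real w\leq(2-\delta(x))|x|,\qquad-2y\Imag w\leq3b(\Imag w)^2+\frac{y^2}{3b}.
\]
Expanding $|z-w|^2$ and using Lemma~\ref{coeff}(a), we find
\begin{equation}\label{far}
d_K(z)^2\leq(2+|x|)^2-2\delta(x)|x|+\Lambda y^2 .
\end{equation}
Jensen's inequality, \eqref{delta} and Lemma~\ref{coeff}(c) now give
\begin{equation}\label{crude}
M_K^2\leq\av{d_K^2}\leq4+X+\Lambda Y+2hm\leq4+Q(b)+2hm,
\end{equation}
where $Q$ is the convex function
\[
Q(b)=\frac{3+b^2}2+\frac1{4b}-\frac13+\frac b{12}.
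\]

\medskip
\noindent Case 1. $1/4<b\leq0.65$. Since $m\leq\sqrt X$, Lemma~\ref{coeff}(b),(c) shows that
\[
2hm\leq(1+b)\sqrt{6+2b}=\tfrac12(6+2b)^{3/2}-2(6+2b)^{1/2},
\]
which is also convex in $b$. The resulting bound in \eqref{crude} equals $9.405\ldots$ at $b=1/4$ and $10.274\ldots$ at $b=0.65$. Hence $M_K<M_L$.

\medskip
\noindent Case 2. $b>0.65$ and $hm\leq2.15$. Here $Q(b)\leq2$, because $Q(0.65)<1.82$ and $Q(1)=2$. So \eqref{crude} gives $M_K^2\leq10.3<M_L^2$.

\medskip
\noindent Case 3. $b>0.65$ and $hm>2.15$. From $m\leq\sqrt X\leq\sqrt2$ we get $h>3/2$. As $J\subset L$, it follows that $[-1,1]\subset J$, so Lemma~\ref{quant} is available. For $|x|\leq2$, convexity gives
\[
\frac14\leq\frac4{(2+|x|)^2}\leq1-\frac38|x|\leq1-\frac3{16}x^2 .
\]
Using these bounds and $\log(1+u)\leq u$ in \eqref{far}, we obtain for $z\in K$ that
\[
\log d_K(z)\leq\log(2+|x|)-\frac{\delta(x)|x|}{16}+\frac\Lambda8\,y^2\Big(1-\frac3{16}x^2\Big).
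\]
By \eqref{delta},
\[
\frac{\av{\delta(x)|x|}}{16}\geq\frac{2.15}{16}\cdot\frac{2-h}h\geq0.13\log\frac2h ,
\]
which cancels the last term in Lemma~\ref{quant}. Lemma~\ref{coeff}(c) says that $2-X\geq(1-b)(5+b)/4$. With Lemma~\ref{coeff}(d), we arrive at
\[
\log M_K\leq\log M_L-\frac{1-b}8\bigg[\frac{0.55\,(5+b)}4-\Big(1+\frac1{3b}\Big)\frac{45-19b}{64}\bigg].
\]
The bracket increases with $b$, and at $b=0.65$ it equals $0.7768\ldots-0.7717\ldots>0$. Thus $M_K<M_L$ unless $b=1$, in which case $K=L$. \qed

\section{\bf Moments involving $|z|$}
\label{modulus}

Theorem~\ref{upper} controls the fluctuation of $|z|$ about its mean. Conjecture~2 of \cite{BLP} concerns the size of $|z|$ itself. It asserts that
\[
\int\phi(\log|z|)\,d\mu_K\leq\int\phi(\log|z|)\,d\mu_L
\]
when $\phi$ and $\phi'$ are convex and $K$ is a continuum of capacity $1$ that contains $0$ and has conformal centroid $0$. Conjecture~1 there is an equivalent statement about Green functions. The choice $\phi(t)=e^t$ gives Pommerenke's conjecture: if $F(\zeta)=\zeta+O(1/\zeta)$ is univalent and omits $0$ in $\{|\zeta|>1\}$, then
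\[
\frac1{2\pi}\int_0^{2\pi}|F(e^{i\theta})|\,d\theta\leq\frac4\pi .
\]
Theorem~\ref{counter} therefore refutes all three. Our example is a slightly bent segment, joined to its centroid by a short spike.

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $a>0$ be small and $\eta=a^2/4$. All implied constants below are absolute. With $s=\zeta+1/\zeta$, define
\[
\Gamma(\zeta)=\sqrt{(s+2)(s-2+\eta)}=\zeta+\frac\eta2+O(1/\zeta).
\]
As a function of $s$, the square root maps the complement of $[-2,2-\eta]$ conformally onto the complement of a vertical segment, and it sends $(2-\eta,2]$ onto $(0,a]$. So $\Gamma$ maps $\{|\zeta|>1\}$ conformally onto the complement of
\[
T=\{iy:|y|\leq2-\eta/2\}\cup[0,a].
\]
On the unit circle, $|\Gamma^2-(2i\sin\theta)^2|\leq a^2$, and $\Gamma(e^{i\theta})$ lies in the same closed quadrant as $2i\sin\theta$. Hence
\begin{equation}\label{Gamma}
|\Gamma(e^{i\theta})-2i\sin\theta|\leq a .
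\end{equation}

Now we bend $T$. For $a/4\leq t\leq a$, put $\zeta_0=-1/t$ and $\kappa=-1/\Gamma(\zeta_0)$. Then $\kappa$ is real and $\kappa=t(1+O(a^2))$. Let
\[
K_t=\Big\{\frac{z-a}{1+\kappa z}:z\in T\Big\},\qquad\Phi=\frac{\Gamma-a}{1+\kappa\Gamma}.
\]
The continuum $K_t$ contains $0$ and is symmetric in the real axis. The function $\Phi$ maps the exterior of the unit disk conformally onto $\overline\C\setminus K_t$, with its pole at $\zeta_0$. Since $\Gamma'(\zeta_0)=1+O(a^2)$,
\begin{equation}\label{capacity}
\capac K_t=\frac{|\operatorname{Res}_{\zeta_0}\Phi|}{\zeta_0^2-1}
=\frac{t^2(1+a\kappa)}{\kappa^2(1-t^2)|\Gamma'(\zeta_0)|}=1+O(a^2).
\end{equation}
The equilibrium measure of $K_t$ is the image under $\Phi$ of harmonic measure at $\zeta_0$, namely
\[
\frac{1-t^2}{|1+te^{i\theta}|^2}\,\frac{d\theta}{2\pi}=\big(1-2t\cos\theta+O(a^2)\big)\frac{d\theta}{2\pi}.
\]

By \eqref{Gamma}, $\Phi=\Gamma-a+4t\sin^2\theta+O(a^2)$ on the unit circle. There $\Gamma$ has mean $\eta/2$, and $\Gamma\cos\theta$ has mean $O(a)$. It follows that
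\[
\int z\,d\mu_{K_t}=2t-a+O(a^2).
\]
This centroid is real and continuous in $t$. For small $a$ it therefore vanishes at some $t\in(a/4,a)$, which we fix.

Estimate \eqref{Gamma} also gives $|1+\kappa\Gamma|=1+O(a^2)$ and $|\Gamma-a|=2|\sin\theta|+O(a)$ on the circle. As $|\sin\theta|\cos\theta$ has mean zero,
\[
\int|z|\,d\mu_{K_t}=\frac1{2\pi}\int_0^{2\pi}|\Gamma(e^{i\theta})-a|\,d\theta+O(a^2).
\]
The arc on which $s=2\cos\theta>2-\eta$ has length $O(a)$ and contributes $O(a^2)$. Elsewhere $\Gamma$ is purely imaginary, and so
\[
|\Gamma-a|^2=4\eta+(s+2)(2-\eta-s)=(2-s)(2+s+\eta).
\]
Substituting $u=2+s$, we get
\begin{align*}
\int|z|\,d\mu_{K_t}
&=\frac1\pi\int_0^{4-\eta}\sqrt{1+\frac\eta u}\,du+O(a^2)\\
&=\frac1\pi\Big[\sqrt{u(u+\eta)}+\eta\operatorname{arsinh}\sqrt{u/\eta}\,\Big]_{u=4-\eta}+O(a^2)\\
&=\frac4\pi+\frac{a^2}{4\pi}\log\frac1a+O(a^2).
\end{align*}
By \eqref{capacity}, dilating $K_t$ to have capacity $1$ changes this moment by only $O(a^2)$. For small $a$, the dilated set has all the required properties.
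\end{proof}

We have not found the sharp constant in Pommerenke's problem. It exceeds $4/\pi$ by Theorem~\ref{counter}, and it is at most $4.02/\pi$ by the estimate of Pommerenke quoted in \cite[\S6]{BLP}.

\end{document}
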